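\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\pO{\partial\Omega}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1}\\}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\\}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{The exact range of the energetic criterion for the blow-up\\
of a non-local semilinear parabolic equation with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.} We consider the equation
$u_t-\Delta u=|u|^p-\frac1{|\Omega|}\int_\Omega|u|^p$ for functions of mean zero in a smooth
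bounded domain $\Omega\subset\R^N$, with Neumann boundary condition. Negative energy is known
to force blow-up in finite time. We determine all the pairs $(\Omega,p)$ for which the converse
holds. It holds if and only if either $(N-2)p<N+2$, or $p=\frac{N+2}{N-2}$, $N\ge6$ and the mean
curvature of $\pO$ is nonnegative. In these cases the energy of every blowing-up solution tends
to $-\infty$. In all the other cases we construct a solution which blows up while its energy
stays positive.}

\noindent{\small\textbf{AMS Subject Classifications:} Primary 35B44, 35K58; secondary 35B33, 35B45}

\noindent{\small\textbf{Keywords:} Blow-up, Non-local term, Neumann boundary condition,
Critical exponent, Mean curvature, Type II blow-up}

\section{Introduction}

\subsection{Setting of the problem}

Let $\Omega\subset\R^N$ be a bounded domain of class $C^\infty$ with outer unit normal $\nu$,
and let $p>1$. We study the problem
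\begin{equation}\label{eq:1}
\left\{\begin{array}{ll}
\displaystyle u_t-\Delta u=|u|^p-\bar f(t),\qquad \bar f(t):=\frac1{|\Omega|}\int_\Omega|u|^p,
&\mbox{in }\Omega,\\[2mm]
\partial_\nu u=0&\mbox{on }\pO,\\[1mm]
u(\cdot,0)=u_0\in C(\overline\Omega),\qquad\int_\Omega u_0=0.&
\end{array}\right.
\end{equation}
The solution has mean zero at all times. We denote its maximal existence time by $T$, and say
that it \emph{blows up} if $T<\infty$. In that case $\|u(t)\|_\infty\to\infty$ as $t\to T$.
With $f(s)=|s|^p$ and $F(s)=s|s|^p/(p+1)$, the energy
$$E(u)=\int_\Omega\Big(\frac12|\nabla u|^2-F(u)\Big)$$
is nonincreasing along the flow. We write $E(t)=E(u(t))$ and
$$\beta=\frac1{p-1},\qquad p_S=\frac{N+2}{N-2}\quad(p_S=\infty\mbox{ if }N\le2).$$
Finally, $H$ is the sum of the principal curvatures of $\pO$, with the sign for which $H>0$ on a ball.

\subsection{Motivation of the problem}

El Soufi, Jazar and Monneau \cite[Theorem 1.1]{EJM} proved that a nontrivial solution with
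$E(u_0)\le0$ blows up if $1<p\le2$. They conjectured the same for $p>2$, and Jazar and Kiwan
\cite{JK} proved this conjecture. So negative energy is a sufficient condition for every $p>1$.

The criterion is presented in \cite{EJM} as an equivalence. The converse proved there concerns
the $L^2$ norm, which stays bounded on bounded time intervals as long as the energy is bounded
from below \cite[Theorem 1.3]{EJM}. However, a solution may cease to exist while its $L^2$ norm
stays bounded; see \cite[Remark 1.2]{EJM}. This leaves the question whether \emph{every} blow-up
is detected by the energy. We answer it for all exponents, dimensions and smooth bounded domains.

\subsection{Main results}

\begin{theo}\label{th:main}\textbf{(Exact range of the energetic criterion)}\\
The following properties of the pair $(\Omega,p)$ are equivalent.
\begin{itemize}
\item[(a)] A solution of (\ref{eq:1}) blows up if and only if $E(t)<0$ for some $t\in(0,T)$.
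\item[(b)] Every solution of (\ref{eq:1}) which blows up satisfies $E(t)\to-\infty$ as $t\to T$.
\item[(c)] Either $p<p_S$, or else $p=p_S$, $N\ge6$ and $H\ge0$ on $\pO$.
\end{itemize}
\end{theo}

The implication (b)$\Rightarrow$(a) follows from \cite{JK}; see Lemma \ref{lem:energy}. The
implications (c)$\Rightarrow$(b) and (a)$\Rightarrow$(c) are contained in the next four theorems.

\begin{theo}\label{th:sub}\textbf{(Blow-up rates, case $p<p_S$)}\\
If $p<p_S$ and $T<\infty$, then there are $c,C>0$, depending on the solution, such that for $t$
close to $T$
\begin{equation}\label{eq:typeI}
\|u(t)\|_\infty\le C(T-t)^{-\beta}
\end{equation}
and $E(t)\le-c\,(T-t)^{\frac N2-\frac{p+1}{p-1}}$. In particular $E(t)\to-\infty$.
\end{theo}

\begin{theo}\label{th:super}\textbf{(Blow-up with positive energy, case $p>p_S$)}\\
If $p>p_S$, then in every domain there is a solution with $T<\infty$ and $E>0$ on $[0,T)$.
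\end{theo}

\begin{theo}\label{th:convex}\textbf{(Blow-up of the energy, case $p=p_S$)}\\
Let $p=p_S$, $N\ge6$ and $H\ge0$ on $\pO$. If $T<\infty$, then $E(t)\to-\infty$ as $t\to T$.
\end{theo}

\begin{theo}\label{th:bubble}\textbf{(Blow-up with positive energy, case $p=p_S$)}\\
Let $p=p_S$. Assume either that $3\le N\le5$, or that $N\ge6$ and $H<0$ at some point of $\pO$.
Then there is a solution with
$$T<\infty,\qquad\inf_{[0,T)}E>0,\qquad\sup_{[0,T)}\|u(t)\|_{H^1}<\infty .$$
Its blow-up is of type II, that is, (\ref{eq:typeI}) fails.
\end{theo}

\begin{rem}
For $N=6$ and $p=2$, the criterion is thus necessary and sufficient in a ball, but not in a
spherical shell. Theorem \ref{th:convex} involves no assumption of symmetry, no $H^1$ bound and
no bound on the number of bubbles. We do not claim that (\ref{eq:typeI}) holds in that case.
\end{rem}

The critical case is the main part of the paper. There, a solution whose energy is bounded from
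below can only blow up by concentrating a stationary solution in $\R^N$, called a bubble. For
Theorem \ref{th:convex}, we follow one bubble and test the equation against its dilation mode,
multiplied by a backward Gaussian. When $N\ge6$ we have $p\le2$, so $f$ is uniformly convex on
bounded sets. This produces a positive term which controls everything else in the solution,
including other bubbles. For Theorem \ref{th:bubble}, a shooting argument gives a solution which
stays close to a bubble and dissipates very little. Testing against the same mode shows that such
a solution cannot live long.

\subsection{Brief review of the literature}

Problem (\ref{eq:1}) goes back to Budd, Dold and Stuart \cite{BDS} for $N=1$ and $p=2$. The
closest results on it are \cite{EJM,JK}. For the variant with $|u|^{p-1}u$ in place of $|u|^p$,
an energy criterion is due to Hu and Yin \cite{HY}, and Quittner \cite{Q03} obtained a priori
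bounds for $p<p_S$; see \cite{Q24} for their relation with the blow-up of the energy.

For the local equation $u_t-\Delta u=|u|^{p-1}u$, the analogues of Theorems \ref{th:sub} and
\ref{th:super} are known \cite{QS}, and we adapt known methods. Theorem \ref{th:sub} combines
the rescaling method of \cite{PQS} with Quittner's Liouville theorem \cite{Q21}. Theorem
\ref{th:super} uses threshold solutions, as in \cite{NST}, and the monotonicity formula of Giga
and Kohn \cite{GK}, as in the work of Chou, Du and Zheng \cite{CDZ}.

For the local equation with $p=p_S$, type II blow-up in low dimensions was predicted in
\cite{FHV}. It was constructed, with precise rates, in \cite{Sch} for $N=4$, in \cite{DMW5} for
$N=5$ and in \cite{DMWZZ} for $N=3$. These works suggest the negative background that we use for
$N\le5$. Our argument is softer and gives no rate. A blow-up driven by the geometry of the
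boundary is constructed in \cite{DMWg} for a supercritical Dirichlet problem.

For $N\ge7$, Collot, Merle and Rapha\"el \cite{CMR} excluded type II blow-up near one bubble in
$\R^N$. We borrow from them the idea of controlling the modulation parameters and the $H^2$ norm
of the remainder by the dissipation. Wang and Wei \cite{WW} excluded type II blow-up for
nonnegative solutions when $N\ge7$, in $\R^N$ and at interior points of a domain, and deduced
that the energy tends to $-\infty$. This is the closest result to Theorem \ref{th:convex}. It
does not cover $N=6$ or bubbles on a Neumann boundary, and its proof, an analysis of towers and
clusters of bubbles, is different from ours. The role of $H$ in critical \emph{elliptic} Neumann
problems is classical; see \cite{AM,DRW}.

\subsection{Organization of the article}

Section 2 collects basic facts. Theorems \ref{th:sub} and \ref{th:super} are proved in
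Sections 3 and 4. Section 5 states the properties of bubbles that we need, and the appendix
(Section 8) proves them. Theorems \ref{th:convex} and \ref{th:bubble} are proved in Sections 6
and 7.

\section{Local existence and energy identities}

By \cite[Theorem 2.2]{EJM}, the solution belongs to
$C([0,T);C(\overline\Omega))\cap C^1((0,T);C(\overline\Omega))$, and $u(t)\in H^2(\Omega)$ for
$t>0$. We also use two standard consequences of semigroup theory. First, for data in
$C(\overline\Omega)\cap H^1(\Omega)$ the solution is continuous in this space, and depends
continuously on the data on compact subintervals of $[0,T)$. Second, there is $\rho_0>0$ such
that $\|u_0\|_\infty<\rho_0$ implies $T=\infty$ \cite[Section 1.3]{EJM}.

Multiplying the equation by $u_t$ and by $u$, we get
\begin{equation}\label{eq:id}
E'=-\|u_t\|_2^2,\qquad
\int_\Omega uu_t=\int_\Omega u|u|^p-\|\nabla u\|_2^2=-(p+1)E+\frac{p-1}2\|\nabla u\|_2^2 .
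\end{equation}
The right-hand side of (\ref{eq:1}) lies between $-\bar f$ and $|u|^p$, and
$\bar f\le\|u\|_\infty^p$. So the maximum principle gives
\begin{equation}\label{eq:lower}
u(x,t)\ge\min u_0-\int_0^t\bar f,\qquad\mbox{and}\qquad
\|u(t)\|_\infty\ge\big((p-1)(T-t)\big)^{-\beta}\ \mbox{ if }T<\infty .
\end{equation}

\begin{lem}\label{lem:energy}\textbf{(Consequences of the energy identities)}\\
(i) If $E(t_0)<0$ for some $t_0$, then $T<\infty$.\\
(ii) If $T<\infty$ and $E$ is bounded from below, then $\int_{T/2}^T\|u_t\|_2^2<\infty$ and
$\|u(t)\|_2$ is bounded.\\
(iii) If $T<\infty$, then $\|u(t)\|_2\le C(T-t)^{-\beta}$.
\end{lem}

Part (i) is from \cite{JK}. We recall a proof, in the spirit of Levine \cite{Lev}, because it
also gives (iii).

\pf{Lemma \ref{lem:energy}}
Part (ii) follows from the first identity in (\ref{eq:id}) and the Cauchy--Schwarz inequality in
time. Assume that $E(t_0)<0$, and let $M=\|u\|_2^2$. For $t>t_0$ we have $M'\ge2(p+1)(-E)>0$, and so
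$$(-E)'M\ge\tfrac14(M')^2\ge\tfrac{p+1}2(-E)M' .$$
Thus $-E/M^{(p+1)/2}$ is nondecreasing, and $M'\ge cM^{(p+1)/2}$. Integration gives (i), and also
(iii) in this case. If $E\ge0$ on $(0,T)$, then (iii) follows from (ii). \qed

We will rescale solutions near $T$. For $x_k\in\overline\Omega$, $t_k\to T$ and $\ell_k\to0$, the function
\begin{equation}\label{eq:resc}
v_k(y,s)=\ell_k^{2\beta}u(x_k+\ell_ky,t_k+\ell_k^2s)
\end{equation}
solves the same equation in $(\Omega-x_k)/\ell_k$. Along a subsequence, these domains converge to
$\R^N$ or to a half-space. If the $v_k$ are uniformly bounded for $s\in[s_1,s_2]$, then parabolic
$L^q$ estimates bound $v_k$ and $\nabla v_k$ in H\"older norms, up to the boundary, on compact
subintervals of $(s_1,s_2]$. A limit defined in a half-space satisfies the Neumann condition, and
we extend it by even reflection.

\section{The subcritical case: proof of Theorem \ref{th:sub}}

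\begin{lem}\label{lem:diss}\textbf{(Dissipation under a type I bound)}\\
Let $p>1$ and $T<\infty$, and assume (\ref{eq:typeI}). Then there are $L>1$ and $c>0$ such that
$$E(T-L\sigma)-E(T-\sigma)\ge c\,\sigma^{\frac N2-\frac{p+1}{p-1}}\qquad\mbox{for small }\sigma>0 .$$
In particular $E\to-\infty$ if $p\le p_S$.
\end{lem}

\pf{Lemma \ref{lem:diss}}
Rescaling gives $\|\nabla u(T-\sigma)\|_\infty\le C\sigma^{-\beta-1/2}$. By (\ref{eq:lower}),
there is $c_1>0$ such that $|u(T-\sigma)|\ge2c_1\sigma^{-\beta}$ on a set of measure at least
$c\sigma^{N/2}$. For large $L$, (\ref{eq:typeI}) gives $|u(T-L\sigma)|\le c_1\sigma^{-\beta}$. Hence
$$c\,\sigma^{N/2-2\beta}\le\|u(T-\sigma)-u(T-L\sigma)\|_2^2\le L\sigma\big(E(T-L\sigma)-E(T-\sigma)\big).$$
It remains to note that $2\beta+1=\frac{p+1}{p-1}$, and that this is at least $N/2$ if $p\le p_S$. \qed

\pf{Theorem \ref{th:sub}}
By Lemma \ref{lem:diss} it suffices to prove (\ref{eq:typeI}). Suppose that it fails. Take
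$T_k\uparrow T$, and let $(x_k,t_k)$ maximize $(T_k-t)^\beta|u(x,t)|$ on
$\overline\Omega\times[0,T_k]$. These maxima tend to infinity. Define $\ell_k$ by
$\ell_k^{2\beta}|u(x_k,t_k)|=1$. Then $t_k\to T$, $\ell_k\to0$ and $S_k:=(T_k-t_k)/\ell_k^2\to\infty$.

The functions (\ref{eq:resc}) satisfy $|v_k(0,0)|=1$ and $|v_k|\le2^\beta$ for $s\le S_k/2$. For
these $s$, Lemma \ref{lem:energy}(iii) bounds the mean value of $v_k^2$ by $CS_k^{-2\beta}$. So
the non-local term tends to zero. In the limit we obtain a bounded solution of
$v_s-\Delta v=|v|^p$ in $\R^N\times\R$ with $|v(0,0)|=1$.

For every $s_0$, the function $-((p-1)(s-s_0))^{-\beta}$ solves this equation for $s>s_0$, and
tends to $-\infty$ as $s\downarrow s_0$. It therefore lies below $v$. Letting $s_0\to-\infty$, we
get $v\ge0$. Then $v>0$, by the strong maximum principle and the uniqueness of bounded solutions.
But for $1<p<p_S$ the equation $v_s-\Delta v=v^p$ has no positive classical solution in
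$\R^N\times\R$ \cite[Theorem 1]{Q21}. \qed

\section{The supercritical case: proof of Theorem \ref{th:super}}

After a translation and a dilation, we may assume that $\overline{B_4}\subset\Omega$. Note that
$\gamma:=N-2-4\beta>0$.

\step{Step 1: threshold solutions.}
Fix $0\le\varphi\in C_c^\infty(B_1)$ with $\int(\frac12|\nabla\varphi|^2-F(\varphi))<0$. Let
$\varphi_\lambda=\lambda^{-2\beta}\varphi(\cdot/\lambda)$, and consider the data
$$u_0=\alpha\Big(\varphi_\lambda-\frac1{|\Omega|}\int_\Omega\varphi_\lambda\Big),\qquad0\le\alpha\le1 .$$
The mean value of $\varphi_\lambda$ is $O(\lambda^{N-2\beta})$, and
$\|u_0\|_{H^1}^2+\|u_0\|_{p+1}^{p+1}\le C\lambda^\gamma$. For $\alpha=1$ and small $\lambda$ we
have $E(u_0)<0$.

Consider the set of $\alpha$ for which $E<0$ at some time, and the set of $\alpha$ for which
$\|u\|_\infty<\rho_0$ at some time. Both are open in $[0,1]$ and nonempty. They are disjoint by
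Lemma \ref{lem:energy}(i). We choose $\alpha=\alpha(\lambda)$ in neither set, so that
\begin{equation}\label{eq:thr}
E(t)\ge0,\qquad\|u(t)\|_\infty\ge\rho_0\qquad\mbox{on }[0,T).
\end{equation}
If $T<\infty$, then $E>0$ on $[0,T)$, since otherwise $u$ would eventually be stationary. So it
suffices to rule out that $T>1$ along a sequence $\lambda\to0$. We assume this, and take all
limits below along this sequence.

\step{Step 2: integral bounds.}
By (\ref{eq:id}) and (\ref{eq:thr}), $\int_0^1\|u_t\|_2^2\to0$, and hence
$\sup_{[0,1]}\|u\|_2\to0$. The second identity in (\ref{eq:id}) then shows that
$\|\nabla u\|_2^2$ and $\int_\Omega u|u|^p$ tend to zero in $L^2(0,1)$.

Let $b(t)=-\min u_0+\int_0^t\bar f$. Then $b(0)\to0$ and $u\ge-b$, so
$|u|^{p+1}\le u|u|^p+2b^{p+1}$. By H\"older's inequality,
$$b'=\bar f\le\Big|\frac1{|\Omega|}\int_\Omega u|u|^p\Big|^{\frac p{p+1}}+2b^p .$$
Hence $b\to0$ uniformly on $[0,1]$, and
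\begin{equation}\label{eq:small}
\int_0^1\Big(\bar f^{\,2}+\int_\Omega\big(u_t^2+|\nabla u|^2+u^2+|u|^{p+1}\big)\Big)dt\longrightarrow0 .
\end{equation}

\step{Step 3: the monotonicity formula.}
Let $d(x,t)=\min(2-|x|,\,|x|+\sqrt t-\frac12)$ and $\mathcal D=\{(x,t):0\le t\le1,\ d\ge0\}$.
For $(x_0,t_0)\in\mathcal D$ with $t_0>0$, we set
$$\sigma=t_0-t,\qquad\rho=\sigma^{-N/2}\exp\Big(-\frac{|x-x_0|^2}{4\sigma}\Big),\qquad
\Lambda u=u_t-\frac{(x-x_0)\cdot\nabla u}{2\sigma}-\frac{\beta u}\sigma .$$
Take $\zeta\in C_c^\infty(B_4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_3$, and define
$$\mathcal W(t)=\int\Big[\sigma^{2\beta+1}\Big(\frac12|\nabla u|^2-F(u)\Big)+\frac\beta2\sigma^{2\beta}u^2\Big]\rho\,\zeta .$$
Denote the bracket by $\mathsf e$. The computation of \cite{GK} gives
$$\mathcal W'=-\sigma^{2\beta+1}\!\int\Lambda u\,(\Lambda u+\bar f)\rho\zeta
-\sigma^{2\beta+1}\!\int\Lambda u\,\nabla u\cdot\nabla\zeta\,\rho
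-\int\mathsf e\,\frac{(x-x_0)\cdot\nabla\zeta}{2\sigma}\rho .$$
On the support of $\nabla\zeta$, the product of $\rho$ with any negative power of $\sigma$ is
bounded. So $\mathcal W'+\frac12\sigma^{2\beta+1}\int(\Lambda u)^2\rho\zeta$ is at most a constant
times the integrand in (\ref{eq:small}).

Since $u$ and $\nabla u$ are bounded near time $t_0$, we have $\mathcal W(t)\to0$ as
$t\uparrow t_0$. Moreover $\mathcal W(0)\to0$ uniformly in $(x_0,t_0)$. Indeed, $\rho(\cdot,0)$ is
uniformly bounded on $B_\lambda$, and $u_0=-b(0)$ outside $B_\lambda$. Therefore
\begin{equation}\label{eq:mono}
\sup_{(x_0,t_0)\in\mathcal D}\int_0^{t_0}\!\!\int_{B_3}\sigma^{2\beta+1}(\Lambda u)^2\rho\,dx\,dt\longrightarrow0 .
\end{equation}

\step{Step 4: $\max_{\mathcal D}d^{2\beta}|u|\to0$.}
Suppose that this maximum is at least $\eps>0$ along a subsequence, and is attained at
$(x_0,t_0)$. Then $t_0>0$ for small $\lambda$. Define $\ell\le d(x_0,t_0)$ by
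$\ell^{2\beta}|u(x_0,t_0)|=\eps$. Extend $u+b$ by zero to $t<0$, and set
$$v(y,s)=\ell^{2\beta}(u+b)(x_0+\ell y,t_0+\ell^2s)\qquad\mbox{for }s\le0,\ |y|+\sqrt{-s}<\tfrac12 .$$
At the corresponding points with $t\ge0$ we have $d\ge d(x_0,t_0)/2$, and so
$\ell^{2\beta}|u|\le2^{2\beta}\eps$. At those with $t=0$ we have $u+b=0$. Hence $v$ and
$v_s-\Delta v$ are uniformly bounded.

Along a subsequence, $v$ converges locally uniformly, up to $s=0$, to a continuous function
$v_\infty$ with $|v_\infty(0,0)|=\eps$. The integral in (\ref{eq:mono}) is scale invariant, and
$b\to0$ in $W^{1,1}(0,1)$. So $2s\,\partial_sv_\infty+y\cdot\nabla v_\infty+2\beta v_\infty=0$ in
the sense of distributions. Thus $\theta^{2\beta}v_\infty(\theta y,\theta^2s)$ does not depend on
$\theta\in(0,1]$. Letting $\theta\to0$, we get $v_\infty=0$, a contradiction.

\step{Step 5: conclusion.}
By Step 4, $u\to0$ uniformly on $\partial B_1\times[0,1]$ and on $B_1\times\{1\}$. In
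$\Omega\setminus B_1$ we have $u_t-\Delta u\le|u|^p$ and $u_0\le0$. Comparison with a small
solution of $y'=y^p$ gives $u\le o(1)$ there for $t\le1$. Since $u\ge-b$, it follows that
$\|u(1)\|_\infty\to0$. This contradicts (\ref{eq:thr}). \qed

\section{Bubbles and modulation}\label{sec:bub}

From now on $N\ge3$ and $p=p_S$. We set $m=2\beta=\frac{N-2}2$, $2^*=p+1$,
$b_N=(N(N-2))^{m/2}$ and $\jp r=(1+r^2)^{1/2}$. For $z=(\lambda,\xi)\in(0,\infty)\times\R^N$ and
$r=|x-\xi|$, let
$$U_z=\frac{b_N\lambda^m}{(\lambda^2+r^2)^m},\qquad
V_z=pU_z^{p-1}=\frac{N(N+2)\lambda^2}{(\lambda^2+r^2)^2},\qquad
G_z=\frac{r^2-\lambda^2}{(r^2+\lambda^2)^{N/2}},$$
and $Z_z=\partial_\lambda U_z=mb_N\lambda^{m-1}G_z$. We often drop the index $z$, and we write
$W=U_{(1,0)}$. We have
$$\Delta U+U^p=0,\qquad(\Delta+V)G=0,\qquad|G|\le C\lambda^{-m}U,\qquad|\nabla_zU|\le CU/\lambda .$$
If $u=U+e$, we set $\cN=f(u)-U^p-Ve$, so that
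\begin{equation}\label{eq:lin}
\Delta u+f(u)=(\Delta+V)e+\cN .
\end{equation}
We use two classical results.
\begin{itemize}
\item[(B1)] The positive $C^2$ solutions of $\Delta v+v^p=0$ in $\R^N$ are the $U_z$ \cite{CGS}.
\item[(B2)] The kernel of $\Delta+pW^{p-1}$ in $\dot H^1(\R^N)$ is spanned by $Z_{(1,0)}$ and the
$\partial_iW$. If $\psi\in\dot H^1(\R^N)$ and $\int W^p\psi=0$, then
$\int(|\nabla\psi|^2-pW^{p-1}\psi^2)\ge0$, with equality only on this kernel \cite{Rey,BE}.
\end{itemize}

The center $\xi$ will vary in a set $\Sigma$. There are two cases.
\begin{itemize}
\item \emph{Interior bubbles:} $\Sigma=\Omega$, $\iota(z)=\lambda/\mathrm{dist}(\xi,\pO)$ and $\cO=\R^N$.
\item \emph{Boundary bubbles:} $\Sigma=\pO$, $\iota(z)=\lambda$, and $\cO$ is a half-space with $0\in\partial\cO$.
\end{itemize}
As $\iota(z)\to0$, the domain $\Omega_z=(\Omega-\xi)/\lambda$ converges to $\cO$, up to a
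rotation. For a function $\psi$ on $\Omega$, we set
$$\tilde\psi(y)=\lambda^m\psi(\xi+\lambda y),\qquad
\|\psi\|_{z,R}=\|\tilde\psi\|_{L^2(\Omega_z\cap B_R)}=\lambda^{-1}\|\psi\|_{L^2(\Omega\cap B_{R\lambda}(\xi))}.$$
Fix a radial function $0\le\theta\in C_c^\infty(B_1)$ with $\theta\not\equiv0$. Let $\Pi_z\psi$ be
the vector of the integrals $\int_{\Omega_z}\tilde\psi\,\theta\,Y$, where $Y$ runs over
$Z_{(1,0)}$ and the derivatives of $W$ along an orthonormal basis of $T_\xi\Sigma$.

\begin{lem}\label{lem:mod}\textbf{(Modulation)}\\
There are $\eta_0,\eta_1,C>0$ with the following property. If $\iota(z_0)<\eta_0$ and
$\|u-U_{z_0}\|_{z_0,2}<\eta_0$, then there is exactly one $z\in(0,\infty)\times\Sigma$ with
$|z-z_0|\le\eta_1\lambda_0$ and $\Pi_z(u-U_z)=0$. It satisfies
$|z-z_0|\le C\lambda_0\|u-U_{z_0}\|_{z_0,2}$ and is a $C^1$ function of $u\in L^2$. Along a $C^1$
curve, $|\dot z|\le C\|u_t\|_{L^2(\Omega\cap B_{3\lambda}(\xi))}$.
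\end{lem}

\begin{lem}\label{lem:loc}\textbf{(Local estimate of the remainder)}\\
For all $R\ge1$ and $\eps>0$ there is $K\ge R$ with the following property. Let
$\iota(z)\le1/K$, and let $u=U_z+e\in H^2(\Omega)$ satisfy $\partial_\nu u=0$ and $\Pi_ze=0$. Then
$$\|e\|_{z,R}\le\eps\,\big\|\jp y^{-1-\frac N2}\tilde e\big\|_{L^2(\Omega_z\cap B_K)}
+K\lambda\Big(1+\|(\Delta+V)e\|_{L^2(\Omega\cap B_{K\lambda}(\xi))}\Big).$$
\end{lem}

\begin{lem}\label{lem:coer}\textbf{(Coercivity)}\\
There are $c,C>0$ such that, for small $\iota(z)$ and all $\psi\in H^1(\Omega)$,
$$\int_\Omega(|\nabla\psi|^2-V\psi^2)\ge c\|\psi\|_{H^1}^2
-C\Big[\Big(\int_\Omega\psi\Big)^2+\Big(\int_\Omega U^p\psi\Big)^2+|\Pi_z\psi|^2\Big].$$
\end{lem}

\begin{lem}\label{lem:bdry}\textbf{(Boundary terms)}\\
Let $N\ge6$, $\xi\in\pO$ and $\lambda\le1$. Then $|\partial_\nu U|+\lambda|\partial_\nu Z|\le CU$
on $\pO$, and
$$\|U\|_{L^{2(N-1)/N}(\pO)}\le C\lambda,\qquad\|\partial_\nu U\|_{H^{1/2}(\pO)}\le C .$$
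Moreover, there is $c_N>0$ such that
\begin{equation}\label{eq:H}
-\int_{\pO}Z\,\partial_\nu U=c_NH(\xi)+O(\lambda).
\end{equation}
\end{lem}

\begin{lem}\label{lem:Q}\textbf{(A distance adapted to the Neumann condition)}\\
There is a smooth function $Q(x,\xi)$ on $\R^N\times\overline\Omega$ such that, with $r=|x-\xi|$,
$$cr^2\le Q\le Cr^2,\qquad|\nabla_{x,\xi}^j(Q-r^2)|\le C\min(r,1)\,r^{2-j}\quad(j=0,1,2).$$
For $x\in\pO$ it satisfies $\nu\cdot\nabla_xQ\ge0$, with equality if $\xi\in\pO$.
\end{lem}

\section{Mean convex domains: proof of Theorem \ref{th:convex}}

Suppose that $T<\infty$ and that $E$ is bounded from below. Since $p\le2$, Lemma
\ref{lem:energy}(ii) and (\ref{eq:lower}) give
\begin{equation}\label{eq:basic}
\int_{T/2}^T\|u_t\|_2^2<\infty,\qquad\bar f\le C,\qquad u\ge-C .
\end{equation}
Let $\ell=\ell_k=4^{-k}$, and let $t_k$ be the first time at which $\|u(t)\|_\infty=b_N\ell^{-m}$.
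The numbers $\delta_k=\int_{t_{k-1}}^{t_k}(1+\|u_t\|_2^2)\,dt$, defined for large $k$, are
summable. So we can restrict $k$ to a subsequence along which
\begin{equation}\label{eq:kdelta}
k\,\delta_k\longrightarrow0 .
\end{equation}

\step{Step 1: following one bubble backward in time.}
Take any points $x_k\in\overline\Omega$ and times $t_k'\in[t_{k-1},t_k]$, and rescale at
$(x_k,t_k')$ as in (\ref{eq:resc}). The rescaled functions are bounded by $b_N$ for $s\le0$. The
integral $\iint u_t^2$ is scale invariant. So by (\ref{eq:basic}), every limit is a nonnegative
stationary solution of the local equation. By (B1) it is either $0$ or a bubble. If the limit
domain is a half-space, this bubble is centered on its boundary.

Apply this first at a maximum point $x_k$ of $u(t_k)$. The limit is then $W$. Along a
subsequence, $\mathrm{dist}(x_k,\pO)/\ell$ tends to $\infty$ or to $0$, and we take $\Sigma=\Omega$
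or $\Sigma=\pO$ accordingly. Lemma \ref{lem:mod} gives $u(t_k)=U_{z(t_k)}+e$ with
$\Pi_{z(t_k)}e=0$ and $\lambda(t_k)/\ell\to1$. Fix a small $\eta>0$. We continue this
decomposition backward, on the maximal interval $(t_k^*,t_k]\subset(t_{k-1},t_k]$ on which
$$\ell/2<\lambda<2\ell,\qquad\iota(z)<\eta,\qquad\|e\|_{z,2}<\eta .$$
It extends to $t_k^*$ by continuity. We claim that, uniformly on $[t_k^*,t_k]$,
\begin{equation}\label{eq:close}
\iota(z)\to0,\qquad\|\tilde e\|_{L^\infty(\Omega_z\cap B_R)}\to0\quad\mbox{for every }R .
\end{equation}
Indeed, every limit of $\tilde u$ is $\eta$-close to $W$ in $L^2$ near the origin. It is therefore
a bubble $U_{z'}$ with $z'$ close to $(1,0)$. If $\Sigma=\Omega$, the limit domain contains
$B_{1/\eta}$, so it cannot be a half-space, and $\iota(z)\to0$. The orthogonality conditions pass
to the limit. The uniqueness in Lemma \ref{lem:mod}, whose proof also applies in $\cO$, then gives
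$z'=(1,0)$.

Since $u\le b_N\ell^{-m}$, (\ref{eq:close}) implies $\lambda\ge(1-o(1))\ell$. Since
$u(t_{k-1})\le b_N(4\ell)^{-m}$, it also implies $t_k^*>t_{k-1}$. By maximality,
$\lambda(t_k^*)=2\ell$. So the bubble shrinks by a factor close to $2$ between $t_k^*$ and $t_k$.
We show that this is impossible.

\step{Step 2: the test function.}
We pass to the function $v(y,s)=\ell^mu(\ell y,t_k+\ell^2s)$ on $\Omega_k\times[s_k,0]$, where
$\Omega_k=\Omega/\ell$ and $s_k=(t_k^*-t_k)/\ell^2$. In the rest of this section,
$z=(\lambda,\xi)$ denotes the rescaled parameters, $r=|y-\xi|$ and $v=U_z+e$. Thus
$\lambda\in[\frac12,2]$, $\lambda(s_k)=2$ and $\lambda(0)\to1$. Let $D(s)=\|v_s\|_{L^2(\Omega_k)}$.
Since $m\ge2$, we have
$$v_s=\Delta v+f(v)-h(s),\qquad0\le h\le C\ell^4,\qquad-C\ell^2\le v\le b_N,$$
$$|\dot z|\le CD,\qquad\int_{s_k}^0(D^2+\ell^2)\,ds\le\delta_k .$$
For a boundary bubble we set $O=\Omega_k$. For an interior bubble we set $O=\R^N$, and we extend
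$v$ by zero, so that $e=-U$ outside $\Omega_k$.

Let $A$ be a large constant and $\sigma=A-s$. The constants below do not depend on $A$ or $k$,
provided that $k$ is large in terms of $A$. Note that $\ell^2\sigma\to0$ uniformly, and so
$\log\sigma\le Ck$. With the function $Q$ of Lemma \ref{lem:Q}, we define
$$q=\ell^{-2}Q(\ell y,\ell\xi),\qquad\chi=\exp\Big(-\frac q{4\sigma}\Big),\qquad
g(q)=\frac{q-\lambda^2}{(q+\lambda^2)^{N/2}},\qquad\Gamma=g(q)\chi,$$
$$\omega=\jp r^{2-N}\chi,\qquad P=\int_Oe^2\omega,\qquad\cE=k(D^2+\ell^2)+\sigma^{-4/3}.$$
Here $q$ is comparable to $r^2$, $|\nabla^j(q-r^2)|\le C\min(\ell r,1)r^{2-j}$, and
$|\Gamma|\le C\omega$. As $q\to\infty$, we have $g\sim q^{1-N/2}$ and $-2qg'\sim(N-2)g$. Since
$N>4$, we can fix $R_0$ such that
\begin{equation}\label{eq:R0}
\Gamma\ge c\,\omega,\qquad g'<0,\qquad-2qg'-\tfrac N2g\ge0\qquad\mbox{for }r\ge R_0 .
\end{equation}
Green's formula gives $\frac d{ds}\int_{\Omega_k}v\Gamma=I_1+\dots+I_5$, where
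$$I_1=\int_O\cN\,\Gamma,\qquad I_2=\int_Oe\,(\Gamma_s+\Delta\Gamma+V\Gamma),\qquad
I_3=\int_O(U\Delta\Gamma-\Gamma\Delta U),$$
$$I_4=\int_OU\Gamma_s,\qquad I_5=-h\int_{\Omega_k}\Gamma-\int_{\partial\Omega_k}v\,\partial_\nu\Gamma .$$

\step{Step 3: $I_1\ge c_0P-C\cE$ for some $c_0>0$.}
The functions $U$ and $v$ are bounded and $p\le2$, so $f''\ge c$ on the relevant range. Hence
$\cN\ge ce^2$ in all of $O$. Also $\cN\le CU^{p-2}e^2$. By (\ref{eq:R0}),
$$I_1\ge2c_0P-C\int_{O\cap\{r<R_0\}}e^2 .$$
We estimate the last integral by Lemma \ref{lem:loc}, with $R=2R_0$ and a small $\eps$. By
(\ref{eq:lin}), $(\Delta+V)e=v_s+h-\cN$. By (\ref{eq:close}), $|\cN|\le o(1)|e|$ for $r\le2K$. If
$A\ge K^2$, then $\chi\ge c$ for $r\le2K$, with $c$ independent of $K$. Therefore
$$\int_{O\cap\{r<R_0\}}e^2\le(C\eps^2+o(1))P+C_\eps(D^2+\ell^2).$$
Fixing $\eps$ small enough proves the claim.

\step{Step 4: $I_2\ge-c_0P-C\cE$.}
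We have $|\nabla q|^2=4q+O(\ell r^3)$, $\Delta q=2N+O(\ell r)$ and $|\nabla_\xi q|\le Cr$. The
equation $(\Delta+V)G=0$ reads
$$4qg''+2Ng'+N(N+2)\lambda^2(\lambda^2+q)^{-2}g=0 .$$
For $j=1,2$, the $j$-th derivative of $g\chi$ with respect to $q$ is bounded by
$C(\jp r^{-2}+\sigma^{-1})^j\omega$. Also $|\partial_\lambda\Gamma|\le C\jp r^{-2}\omega$. In
$\Gamma_s+\Delta\Gamma$, the two terms $\pm q\,\Gamma/(4\sigma^2)$ cancel, and we obtain
$$\Gamma_s+\Delta\Gamma+V\Gamma=\frac\chi\sigma\Big(-2qg'-\frac N2g\Big)
+O\Big((D+\ell)\,\jp r^{-1}\Big(1+\frac{r^2}\sigma\Big)^2\omega\Big).$$
By the Cauchy--Schwarz inequality, the contribution of the second term to $I_2$ is bounded in
absolute value by
$$C(D+\ell)\sqrt P\,\Big(\int_{\R^N}\jp r^{-N}\Big(1+\frac{r^2}\sigma\Big)^4\chi\Big)^{1/2}
\le C(D+\ell)\sqrt{kP}\le\frac{c_0}2P+C\cE .$$
The first term is $O(\omega/\sigma)$, and it is nonnegative for $r\ge R_0$. Moreover
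$e\ge-U-C\ell^2$ everywhere, and $|e|\le CU$ for $r\le R_0$. So its contribution is at least
$$-\frac C\sigma\int_O\big(|e|^{1/2}U^{1/2}+\ell^2\big)\omega
\ge-\frac C\sigma P^{1/4}\Big(\int_{\R^N}U^{2/3}\omega\Big)^{3/4}-C\ell^2\ge-\frac{c_0}2P-C\cE .$$
Here we used $\int\omega\le C\sigma$, the inequality $\frac53(N-2)>N$, and Young's inequality.

\step{Step 5: $I_3+I_5\ge-C\cE$.}
First, $h\int|\Gamma|\le C\ell^4\sigma\le C\ell^2$.

For an interior bubble, $I_3=0$. On $\partial\Omega_k$ we have $r\ge R_0$ by (\ref{eq:close}), so
$\partial_\nu\Gamma\le0$ by (\ref{eq:R0}) and Lemma \ref{lem:Q}. Since $v\ge-C\ell^2$,
$$-\int_{\partial\Omega_k}v\,\partial_\nu\Gamma\ge-C\ell^2\int_{\partial\Omega_k}\jp r^{1-N}\ge-Ck\ell^2 .$$

For a boundary bubble, $\partial_\nu\Gamma=0$, and so
$I_3=-\int_{\partial\Omega_k}\Gamma\,\partial_\nu U$. We have
$$|\partial_\nu U|\le C\ell\jp r^{2-N},\qquad|\Gamma-G|\le C\jp r^{2-N}(\ell r+r^2/\sigma),\qquad
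\int_{\partial\Omega_k}\jp r^{6-2N}\le C .$$
Hence, by (\ref{eq:H}) after rescaling,
$$I_3=\frac{c_N\,\ell\,H(\ell\xi)}{mb_N\lambda^{m-1}}+O\Big(\ell^2+\frac\ell\sigma\Big)\ge-C\cE .$$
This is the only place where the assumption $H\ge0$ is used.

\step{Step 6: $I_4=\dot\lambda\,\Phi(\lambda)+O(\cE)$, where
$\Phi(\lambda)=\int_\cO U_{(\lambda,0)}\,\partial_\lambda G_{(\lambda,0)}$.}
We have
$$|\Gamma_s-\dot z\cdot\nabla_zG|\le C\frac{r^2}{\sigma^2}\,\omega
+CD\jp r^{1-N}\Big(\ell r+\frac{\jp r^2}\sigma\Big).$$
Since $N\ge6$, the integral of the right-hand side against $U$ is at most
$C\sigma^{-2}\log\sigma+CD(\ell+\sigma^{-1})\le C\cE$.

For a boundary bubble, we next replace $\Omega_k$ by its tangent half-space at $\xi$. Their
symmetric difference has measure at most $C\ell R^{N+1}$ in $B_R(\xi)$, and
$U|\nabla_zG|\le C\jp r^{3-2N}$. So the error is $O(\ell D)$. Finally, the integral of
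$U\,\dot\xi\cdot\nabla_\xi G$ vanishes by oddness. This also holds in the half-space, because
$\dot\xi$ is tangential.

\step{Step 7: conclusion.}
Let $a(\lambda)=\int_\cO U_{(\lambda,0)}G_{(\lambda,0)}$, which is finite since $N>4$. Then
$\Phi=a'-\int_\cO ZG$, and $ZG$ is a positive multiple of $G^2$. Hence
$$\int_2^1\Phi\,d\lambda=a(1)-a(2)+\kappa,\qquad\mbox{where}\quad
\kappa=\int_1^2\!\!\int_\cO Z_{(\lambda,0)}G_{(\lambda,0)}\,dy\,d\lambda>0 .$$
We add Steps 3 to 6 and integrate in $s$. By (\ref{eq:kdelta}), as $k\to\infty$,
\begin{equation}\label{eq:final}
\int_{\Omega_k}v\Gamma\,\Big|_{s=0}-\int_{\Omega_k}v\Gamma\,\Big|_{s=s_k}
\ge a(1)-a(2)+\kappa-CA^{-1/3}-o(1).
\end{equation}
By (\ref{eq:close}) and dominated convergence, the first integral tends to
$\int_\cO WG_{(1,0)}\exp(-|y|^2/4A)$. In the second integral, for any $R\ge R_0$, the region
$r>R$ contributes at least $-C\ell^2\sigma=o(1)$. The region $r<R$ contributes at least
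$$\int_{\cO\cap B_R}U_{(2,0)}G_{(2,0)}-C_R/A-o(1).$$
We let $k\to\infty$, then $A\to\infty$, then $R\to\infty$ in (\ref{eq:final}). This gives
$0\ge\kappa$, a contradiction. \qed

\section{Blow-up with positive energy: proof of Theorem \ref{th:bubble}}

We treat the two cases together. In both, $\eta>0$ is a small number to be fixed below.

\medskip\noindent\emph{Case I: $3\le N\le5$, so that $p>2$.} We use interior bubbles and set
$\mu=\lambda^m$. Fix a ball $B_{3r_0}(x_0)\Subset\Omega$, and a function
$\phi_1\in C_c^\infty(\Omega)$ of mean zero which equals $-1$ on $B_{2r_0}(x_0)$. Let $\phi$ be
the solution of (\ref{eq:1}) with initial datum $\eta^2\phi_1$. Choose $\tau\in(0,1]$ such that, on
$[0,\tau]$, the functions $\phi$, $\phi_t$ and $\Delta\phi$ are bounded,
$\|\phi\|_{H^1}\le\eta/4$, and $\phi\le-\eta^2/2$ on $B_{2r_0}(x_0)$.

\medskip\noindent\emph{Case II: $N\ge6$.} We use boundary bubbles and set $\mu=\lambda$, $\phi=0$
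and $\tau=1$. Fix $x_0\in\pO$ and $r_0>0$ such that $H\le-c<0$ on $\pO\cap B_{r_0}(x_0)$.

\medskip
Let $\lambda_1>0$ be small in terms of $\eta$. Let $\cT$ be the set of functions
$u=U_z+e\in H^1(\Omega)$ with
$$\Pi_ze=0,\qquad\|e\|_{H^1}<\eta,\qquad\lambda<\lambda_1,\qquad\xi\in\Sigma\cap B_{r_0}(x_0).$$
If two such bubbles are $2\eta$-close in $H^1$, then $|z-z'|/\lambda$ is small. So by Lemma
\ref{lem:mod}, $\cT$ is open, and $z$ is a well-defined continuous function of $u\in\cT$. As
$\lambda\to0$, we have
$$E(U_z)\longrightarrow E_*:=\frac1N\int_\cO W^{p+1}>0 .$$
Hence $E\ge E_*/2$ on $\cT$ if $\eta$ and $\lambda_1$ are small. It therefore suffices to find a
solution with $T<\infty$ which stays in $\cT$. Its blow-up is then of type II by Lemma
\ref{lem:diss}.

By interpolation between $H^1$ and $H^2$, and the Sobolev embedding,
\begin{equation}\label{eq:GN}
\big\||e|^p\big\|_2\le C\|e\|_{H^1}^{p-1}\|e\|_{H^2},\qquad
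\big\||e|^p\big\|_{2^*}\le C\|e\|_{H^1}^{p-2}\|e\|_{H^2}^2\quad\mbox{if }p>2 .
\end{equation}

\begin{lem}\label{lem:H2}\textbf{($H^2$ bound on the remainder)}\\
If $\eta$ and $\lambda_1$ are small, $u\in\cT\cap H^2(\Omega)$ and $\partial_\nu u=0$, then
$$\|e\|_{H^2}+\lambda^{-1}\big\|\jp y^{-17/8}\tilde e\big\|_{L^2(\Omega_z)}\le C\big(1+\|\Delta u+f(u)\|_2\big).$$
\end{lem}

\pf{Lemma \ref{lem:H2}}
Let $X=\|e\|_{H^2}+\lambda^{-1}\|e\|_{z,2}$ and $B=1+\|\Delta u+f(u)\|_2$. We first check that
\begin{equation}\label{eq:hardy}
\big\|\jp y^{-17/8}\tilde e\big\|_{L^2(\Omega_z)}\le C\lambda X .
\end{equation}
Extend $e$ to a function in $H^2(\R^N)$, so that $\|\nabla^2\tilde e\|_2\le C\lambda X$. For
$N\ge5$, (\ref{eq:hardy}) follows from Rellich's inequality. For $N\le4$, we have
$B_2\subset\Omega_z$. We use Hardy's inequality
$\||y|^{-1}\nabla\tilde e\|_2\le C\|\nabla^2\tilde e\|_2$, together with
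$$\int_{|y|>1}|y|^{-17/4}\tilde e^2\le C\int_{|y|>1}|y|^{-9/4}|\nabla\tilde e|^2+C\int_{|y|=1}\tilde e^2,$$
which holds because $17/4>N$. This proves (\ref{eq:hardy}).

It follows that $\|Ve\|_2\le CX$. More precisely, for $R\ge2$,
$$\|Ve\|_2\le C\lambda^{-1}\|e\|_{z,R}+CX/R .$$
For every $\eps>0$ we have $|\cN|\le\eps V|e|+C_\eps|e|^p$. By (\ref{eq:GN}), $\|\cN\|_2\le o(1)X$
as $\eta\to0$. Next, $\partial_\nu e=-\partial_\nu U$ is bounded in $H^{1/2}(\pO)$; this is clear
in Case I, and is Lemma \ref{lem:bdry} in Case II. So (\ref{eq:lin}) and the $H^2$ estimate for the
Neumann problem give
$$X\le CB+C\lambda^{-1}\|e\|_{z,R}+(C/R+o(1))X .$$
Since $17/8\le1+N/2$, Lemma \ref{lem:loc} and (\ref{eq:hardy}) give
$\lambda^{-1}\|e\|_{z,R}\le C\eps X+K(B+o(1)X)$. We choose $R$ large, then $\eps$ small, then
$\eta$ and $\lambda_1$ small. This yields $X\le CB$. \qed

For $u\in\cT$ of mean zero and $t\in[0,\tau]$, we define
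$$w=u-\phi,\qquad\psi=e-\phi=w-U,\qquad a=\int_\Omega U^pe,$$
$$J(t,w)=\int_\Omega\Big(\frac12|\nabla w|^2-F(\phi+w)+F(\phi)+f(\phi)w\Big),\qquad j=J(t,w)-E_* .$$

\begin{lem}\label{lem:J}\textbf{(Bound from below on the relative energy)}\\
If $\eta$ is small, and $\lambda_1$ is small in terms of $\eta$, then
$j\ge c\,(\mu+\|\psi\|_{H^1}^2)-Ca^2$. The constants may depend on $\eta$.
\end{lem}

\pf{Lemma \ref{lem:J}}
We expand $J(t,U+\psi)$ in $\psi$.

\emph{Order zero.} In Case II, (\ref{eq:H}) gives
$\partial_\lambda E(U)=\int_{\pO}Z\,\partial_\nu U=-c_NH(\xi)+O(\lambda)$. Hence
$J(t,U)\ge E_*+c\mu$. In Case I, $E(U)=E_*+O(\lambda^{2m})$ and
$$|F(U+\phi)-F(U)-F(\phi)-f(\phi)U-U^p\phi|\le C(U^{p-1}+U^2).$$
We have $\int_\Omega U^s=o(\lambda^m)$ for $1<s<p$. Hence
$J(t,U)=E_*-\int_\Omega U^p\phi+o(\mu)\ge E_*+c\mu$.

\emph{Order one.} The linear term is
$$\int_{\pO}\psi\,\partial_\nu U-\int_\Omega\big(f(U+\phi)-f(U)-f(\phi)\big)\psi=O(\mu\|\psi\|_{H^1}).$$
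In Case II this bound follows from Lemma \ref{lem:bdry} and the trace inequality. In Case I,
$\partial_\nu U=O(\mu)$ on $\pO$. The factor of $\psi$ in the second integral is $O(U^{p-1}+U)$,
which is $O(\mu)$ in $L^{2N/(N+2)}(\Omega)$ because $N\le5$.

\emph{Order two.} The remaining terms are
$\frac12\int(|\nabla\psi|^2-V\psi^2)+o(1)\|\psi\|_{H^1}^2$ as $\eta\to0$. Indeed,
$f':L^{2^*}\to L^{N/2}$ is uniformly continuous on bounded sets. We apply Lemma \ref{lem:coer},
noting that $\int_\Omega\psi=-\int_\Omega U$, $\Pi_z\psi=-\Pi_z\phi$ and $\int_\Omega U^p\psi-a$ are
all $O(\mu)$. Since $\mu^2=o(\mu)$, the lemma follows. \qed

We now fix $\eta$. Constants may depend on it, but not on $\lambda_1$.

\step{Step 1: differential inequalities in $\cT$.}
Let $u$ be a solution which lies in $\cT$ on a subinterval of $(0,\tau)$, and let
$D=\|w_t\|_2$. Then $\|\Delta u+f(u)\|_2\le C(1+D)$. By Lemma \ref{lem:H2}, and since
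$\jp y\le C/\lambda$ in $\Omega_z$,
\begin{equation}\label{eq:H2}
\|e\|_{H^2}+\|\psi\|_{H^2}\le C(1+D),\qquad|a|\le C\lambda(1+D),\qquad
\int_\Omega Ve^2\le C\lambda^{7/4}(1+D)^2 .
\end{equation}
Lemma \ref{lem:mod} gives $|\dot z|\le C(D+\lambda)$. Since $\|U^p\|_2\le C/\lambda$ and
$|\nabla_zU|\le CU/\lambda$, we also have $|\dot a|\le C(D+\lambda)/\lambda$. Thus
\begin{equation}\label{eq:za}
|\dot z|\le C(D+\lambda),\qquad|(a^2)'|\le C(1+D)(D+\lambda).
\end{equation}
Since $w_t$ has mean zero,
$$j'=-D^2-\int_\Omega\big(f(\phi+w)-f(\phi)-f'(\phi)w\big)\phi_t\le-D^2+C(\mu+\|\psi\|_{H^1}^2).$$
Indeed, the integral vanishes in Case II, and its integrand is $O(w^2+|w|^p)$ in Case I. Now
$\lambda^2=o(\mu)$. So Lemma \ref{lem:J} and (\ref{eq:H2}) give
$\mu+\|\psi\|_{H^1}^2\le C_1j+C\lambda^2D^2$, with a fixed $C_1>0$, whatever the sign of $j$.
For small $\lambda_1$, which we now fix, we conclude that
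\begin{equation}\label{eq:j}
j'\le C_2\,j-\tfrac12D^2 .
\end{equation}

\step{Step 2: shooting.}
Let $\delta>0$ be small and $z_0=(\lambda_0,x_0)$. Consider the data
$$u_0=\phi(0)+(1+\alpha)\Big(U_{z_0}-\frac1{|\Omega|}\int_\Omega U_{z_0}\Big),\qquad|\alpha|\le\delta .$$
For small $\lambda_0$ they belong to $\cT$, and Lemma \ref{lem:mod} gives
$|z(0)-z_0|\le C(|\alpha|+o(1))\lambda_0$. As $\lambda_0\to0$, uniformly in $\alpha$,
$$j(0)=NE_*\Big(\frac{(1+\alpha)^2-1}2-\frac{(1+\alpha)^{p+1}-1}{p+1}\Big)+o(1),\qquad
a(0)=NE_*\alpha+O(\alpha^2)+o(1).$$
For the second formula we used that $\int_\cO U^p\,\partial U=0$ for the derivatives $\partial$
along $\R\times T_\xi\Sigma$. The bracket in the first formula is negative for $\alpha\ne0$. So we
can choose $\lambda_0\le\delta$ such that $j(0)\le\delta$ for all $\alpha$, and such that $j(0)<0$
and $\pm a(0)>0$ for $\alpha=\pm\delta$.

Let $t^*=t^*(\alpha)$ be the supremum of the times $t<\min(T,\tau)$ with $u([0,t])\subset\cT$. Let
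$$S_\pm=\{\alpha\in[-\delta,\delta]:\ j(t)<0\mbox{ and }\pm a(t)>0\mbox{ for some }t\in[0,t^*)\}.$$
These sets are nonempty, and they are open by continuous dependence. Once $j$ is negative, it
stays negative up to $t^*$ by (\ref{eq:j}). Then $a$ cannot vanish, by Lemma \ref{lem:J}. So $S_+$
and $S_-$ are disjoint. We choose $\alpha=\alpha(\delta)$ in neither of them. For this solution,
$j\ge0$ on $[0,t^*)$.

\step{Step 3: this solution stays in $\cT$.}
From now on $o(1)$ refers to $\delta\to0$. By (\ref{eq:j}), we have $0\le j\le C\delta$ on
$[0,t^*)$ and $\int_0^{t^*}D^2\le C\delta$. By (\ref{eq:za}) and Gronwall's lemma, $\lambda$ and
$|\xi-x_0|$ tend to zero uniformly, and then so does $a$. With Lemma \ref{lem:J}, we obtain
\begin{equation}\label{eq:trap}
\sup_{[0,t^*)}\big(\lambda+|\xi-x_0|+\|\psi\|_{H^1}\big)+\int_0^{t^*}\big(D^2+|\dot z|^2\big)\,dt=o(1).
\end{equation}
In particular $\|e\|_{H^1}\le\eta/2$. By Lemma \ref{lem:mod}, the solution cannot leave $\cT$, and
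so $t^*=\min(T,\tau)$.

It remains to prove that $T<\tau$ for small $\delta$. We suppose that $T\ge\tau$ along a sequence
$\delta\to0$, and test the equation on $I=(\tau/4,\tau/2)$. Note that $\int_I(1+D)^2\le C$.

\step{Step 4: contradiction in Case II.}
Here $w=u$ and $\psi=e$. We multiply $u_t+\bar f=(\Delta+V)e+\cN$ by $Z$ and integrate:
$$\int_\Omega(u_t+\bar f)Z=-\int_{\pO}Z\,\partial_\nu U-\int_{\pO}e\,\partial_\nu Z+\int_\Omega\cN Z .$$
We have $\|Z\|_2\le C$ and $\|Z\|_1\le C\lambda$, so the left-hand side is $O(D+\lambda)$. Since
$p\le2$, we have $|\cN Z|\le CVe^2/\lambda$. Lemma \ref{lem:bdry} and (\ref{eq:H2}) then give
$$c_N|H(\xi)|\le C\big(D+\lambda+\|e\|_{H^1}+\lambda^{3/4}(1+D)^2\big).$$
By (\ref{eq:trap}), the integral of the right-hand side over $I$ tends to zero. This contradicts
$H(\xi)\le-c$.

\step{Step 5: contradiction in Case I.}
By (\ref{eq:lin}),
\begin{equation}\label{eq:w}
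w_t=V\phi+(\Delta+V)\psi+\big(\cN-f(e)\big)+\big(f(e)-f(\phi)\big)-\frac1{|\Omega|}\int_\Omega\big(f(u)-f(\phi)\big).
\end{equation}
We multiply by $G$ and integrate over $\Omega\times I$. Since $N\le5$, $G$ is bounded in
$L^{2N/(N+2)}(\Omega)$, and $\int_{\R^N}VG=-\int_{\R^N}\Delta G=(N-2)|S^{N-1}|$. Therefore
\begin{equation}\label{eq:main}
\int_I\!\int_\Omega V\phi\,G\longrightarrow(N-2)|S^{N-1}|\int_I\phi(x_0,t)\,dt<0 .
\end{equation}
We show that all the other terms contribute $o(1)$.

First, $\int_\Omega G\,(\Delta+V)\psi=-\int_{\pO}(G\,\partial_\nu U+\psi\,\partial_\nu G)=o(1)$.
The last term of (\ref{eq:w}) is $O(\int_\Omega(|w|+|w|^p))=o(1)$.

Next, $|f(e)-f(\phi)|\le C(|\psi|+|\psi|^p)$. Also, for every $\eps>0$,
$$|\cN-f(e)|\le\eps|e|^p+C_\eps U^{p-2}e^2,$$
as one sees by separating the region where $U/|e|$ is small. By (\ref{eq:GN}) and (\ref{eq:H2}),
$$\int_\Omega\big(|\cN-f(e)|+|f(e)-f(\phi)|\big)|G|
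\le\Big(C\eps+C_\eps\lambda^{\frac74-m}+C\|\psi\|_{H^1}+C\|\psi\|_{H^1}^{p-2}\Big)(1+D)^2 .$$
Since $m\le3/2$ and $\eps$ is arbitrary, the integral over $I$ is $o(1)$.

It remains to treat the left-hand side, which we write as
$$\int_I\!\int_\Omega w_tG=\Big[\int_\Omega wG\Big]_{\tau/4}^{\tau/2}-\int_I\!\int_\Omega\psi\,G_t-\int_I\!\int_\Omega U\,G_t .$$
The bracket is $o(1)$, because $|\int_\Omega wG|\le C\|\psi\|_{H^1}+C\lambda^{-m}\int_\Omega U^2$.
We have $|G_t|\le C|\dot z|\,r^{1-N}$. Since $N\le5$, $r^{1-N}$ is bounded in $L^{6/5}(\Omega)$ and
$H^2\subset L^6$. So the second term is at most $C\int_I|\dot z|(1+D)=o(1)$ in absolute value.

In the third term, the region $r>r_0$ contributes $O(\int_I|\dot z|)=o(1)$. In the ball $r<r_0$,
the term containing $\dot\xi$ vanishes by oddness. What remains is $\int_I\Psi(\lambda)\dot\lambda\,dt$, where
$$\Psi(\lambda)=\int_{B_{r_0}}U_{(\lambda,0)}\,\partial_\lambda G_{(\lambda,0)},\qquad
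|\Psi(\lambda)|\le C\lambda^{m+1}\int_{\R^N}(\lambda+|x|)^{2-2N}dx=C\lambda^{\frac{4-N}2}.$$
Since $N\le5$, $\Psi$ is integrable at $0$. By (\ref{eq:trap}), this term is $o(1)$ as well. We
have contradicted (\ref{eq:main}). This completes the proof of Theorem \ref{th:bubble}, and hence
of Theorem \ref{th:main}. \qed

\section{Appendix: proofs of the lemmas of Section \ref{sec:bub}}

\noindent\textbf{Proof of Lemma \ref{lem:mod}}\\
Rescale so that $z_0=(1,0)$, and use a chart and an orthonormal frame of the rescaled set $\Sigma$
near $0$. The map $(u,z)\mapsto\Pi_z(u-U_z)$ is affine in $u\in L^2(\Omega_{z_0}\cap B_2)$ and
smooth in $z$, with uniform bounds. It vanishes at $(W,z_0)$. Up to signs, its derivative in $z$ at
this point is the Gram matrix of the functions $Y$ for the measure $\theta\,dy$ on
$\Omega_{z_0}$. This matrix is uniformly invertible for small $\iota(z_0)$. The implicit function
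theorem gives all the assertions. \qed

\pf{Lemma \ref{lem:loc}}
Suppose that the inequality fails for $K=k$, with $z_k$ and $e_k$, for all large $k$. Let
$\psi_k=\tilde e_k/\|e_k\|_{z_k,R}$. The weighted $L^2$ norm of $\psi_k$ on $B_k$ is at most
$1/\eps$. Moreover $(\Delta+pW^{p-1})\psi_k\to0$ in $L^2_{loc}$, and
$\lambda_k/\|e_k\|_{z_k,R}\to0$. For boundary bubbles, $|\partial_\nu\tilde e_k|\le C\lambda_k$, so
$\partial_\nu\psi_k\to0$ uniformly. By Caccioppoli's inequality, $\psi_k$ is locally bounded in $H^1$.

After passing to the limit, and reflecting if necessary, we obtain a solution $\psi\ne0$ of
$(\Delta+pW^{p-1})\psi=0$ in $\R^N$ with $\int\jp y^{-N-2}\psi^2<\infty$. It satisfies the limiting
orthogonality conditions. Elliptic estimates on dyadic annuli give $\psi=o(|y|)$.

The Newtonian potential $\psi_1$ of $pW^{p-1}\psi=O(|y|^{-3})$ satisfies $\psi_1=o(1)$ and
$\nabla\psi_1=o(1/|y|)$ at infinity. The function $\psi-\psi_1$ is harmonic and $o(|y|)$, hence
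constant. Green's formula for $\psi$ and $G_{(1,0)}$ on large balls shows that this constant is
zero. Iterating the identity $\psi=\psi_1$, we get $\psi=O(|y|^{2-N})$ and $\psi\in\dot H^1$. By
(B2), $\psi$ is a combination of the functions $Y$. For boundary bubbles, we use here that $\psi$
is even. The orthogonality conditions give $\psi=0$, a contradiction. \qed

\pf{Lemma \ref{lem:coer}}
If the lemma fails, there are $z_k$ and $\psi_k$ with $\iota(z_k)\to0$ and $\|\psi_k\|_{H^1}=1$,
such that the three squares tend to zero and $\limsup\int(|\nabla\psi_k|^2-V\psi_k^2)\le0$. A
subsequence of $\tilde\psi_k$ converges, weakly in $H^1_{loc}$, to some $\psi\in\dot H^1(\cO)$.
Since $W^{p-1}\in L^{N/2}$, we have $\int V\psi_k^2\to\int_\cO pW^{p-1}\psi^2$. Thus the quadratic
form in (B2) is nonpositive at the even extension of $\psi$, and $\int W^p\psi=0$. By (B2) and the
orthogonality conditions, $\psi=0$. It follows that $\|\nabla\psi_k\|_2\to0$. Since
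$\int_\Omega\psi_k\to0$, this contradicts Poincar\'e's inequality. \qed

For the last two proofs, fix $\varrho\in C_c^\infty(\R^N)$ with $\varrho>0$ in $\Omega$, and with
$\varrho=0$ and $\nabla\varrho=-\nu$ on $\pO$. Let
$$\mathcal R(x,\xi)=\varrho(\xi)-\varrho(x)-\nabla\varrho(x)\cdot(\xi-x).$$
Then $\mathcal R=O(r^2)$, $\nabla\mathcal R=O(r)$, and
\begin{equation}\label{eq:nu}
(x-\xi)\cdot\nu(x)=\varrho(\xi)-\mathcal R(x,\xi)\qquad\mbox{for }x\in\pO .
\end{equation}

\pf{Lemma \ref{lem:bdry}}
By (\ref{eq:nu}), we have $(x-\xi)\cdot\nu=O(r^2)$ on $\pO$, which gives the pointwise bounds. The
bound on the norm of $U$ follows by scaling, since $N>4$. Moreover $\partial_\nu U$ is the trace of
$2mU\mathcal R/(\lambda^2+r^2)$. This function is $O(U)$ and its gradient is $O(U/(\lambda+r))$, so
it is bounded in $H^1(\Omega)$. Finally,
$$-Z\,\partial_\nu U=2m^2b_N^2\,\lambda^{N-3}\,\frac{(r^2-\lambda^2)\,(x-\xi)\cdot\nu}{(r^2+\lambda^2)^N}.$$
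In principal coordinates $x'$ on the tangent plane at $\xi$, we have
$(x-\xi)\cdot\nu=\frac12\sum\kappa_i(x_i')^2+O(|x'|^3)$, where the $\kappa_i$ are the principal
curvatures. The remainders contribute $O(\lambda)$. The main term is a positive multiple of
$$H(\xi)\int_0^\infty\frac{(s^2-1)s^N}{(1+s^2)^N}\,ds=\frac{4H(\xi)}{N-3}\int_0^\infty\frac{s^N}{(1+s^2)^N}\,ds .$$
This proves (\ref{eq:H}). \qed

\pf{Lemma \ref{lem:Q}}
Let $Q_0=r^2+2(\varrho(\xi)-\varrho(x))\mathcal R$. Then $Q_0-r^2$ vanishes to third order on the
diagonal. By (\ref{eq:nu}),
$$\partial_\nu Q_0=2\varrho(\xi)(1+\partial_\nu\mathcal R)\qquad\mbox{for }x\in\pO .$$
Choose $r_1>0$ such that $r^2/2\le Q_0\le2r^2$ and $|\nabla\mathcal R|\le1$ for $r\le r_1$. Let
$\Theta$ be smooth and nondecreasing, with $\Theta(s)=s$ near $0$, and constant for
$s\ge r_1^2/4$. Define $Q_1=\Theta(Q_0)$ for $r\le r_1$, and extend it by this constant. Finally,
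take $\zeta\in C_c^\infty(\R^N)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline\Omega$. The
function $Q=\zeta(x)Q_1+(1-\zeta(x))r^2$ has the required properties. \qed

\end{document}
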